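\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\slk}{\operatorname{sl}}

\title{Incremental Exact Min-Cut in Hypergraphs \\ in Poly-logarithmic Amortized Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Monte-Carlo algorithm that maintains the \emph{exact} size $\lambda$ of a minimum cut of a hypergraph under hyperedge insertions. Hyperedges may be arbitrarily large and may be repeated. For $n$ vertices and insertions of total size $p$, the algorithm spends $\tO(n+p)$ time and computes maximum flows in networks of total size $\tO(n+p)$. With near-linear time maximum flow, inserting $e$ thus takes $\tO(|e|)$ amortized time, and a query takes $O(1)$ time. The best previous total time was $\lambda\cdot p^{1+o(1)}$, due to He, Huang and Saranurak [SODA 2024]. Goranci, Henzinger and Thorup [ESA 2016] had obtained poly-logarithmic update time for simple graphs.

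The main tool is a new sparse certificate for the cuts of size at most $\lambda+k$, whose size depends on $k$ rather than on $\lambda+k$. It also yields a fully dynamic exact algorithm for hypergraphs with $\tO(n)$ amortized update time.
\end{abstract}

\section{Introduction}

A minimum cut of a hypergraph is a bipartition of the vertices that splits as few hyperedges as possible. Its size $\lambda$ is the basic measure of robustness for a network whose links may join more than two nodes. The static problem can be solved in almost-linear time, as for graphs. The dynamic problem is much less understood: the known exact algorithms start from scratch whenever $\lambda$ changes.

A dynamic algorithm is \emph{incremental} if it handles insertions, and \emph{fully dynamic} if it also handles deletions. We consider an unweighted, initially empty hypergraph on $n$ vertices, with parallel hyperedges allowed, and the following operations:
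\begin{itemize}
\item \textsc{Insert}$(e)$, and in the fully dynamic case \textsc{Delete}$(e)$: add or remove one copy of the hyperedge $e$.
\item \textsc{QuerySize}: report the current value of $\lambda$.
\end{itemize}
We write $m$ for the number of updates and $p=\sum_e|e|$ for their total size. The notation $\tO(\cdot)$ suppresses powers of $\log(n+m)$.

\paragraph*{Related Work.}
For graphs, Henzinger~\cite{Hen97} gave an exact incremental algorithm with $O(\lambda\log n)$ amortized update time. Goranci, Henzinger and Thorup~\cite{GHT} removed the dependence on $\lambda$ for simple graphs, deterministically, using the sparsifier of Kawarabayashi and Thorup~\cite{KT}. Exact fully dynamic algorithms for graphs appear in~\cite{Tho07,GHNSTW,JST,EHL}. Update time $n^{o(1)}$ is known for $\lambda\le n^{o(1)}$~\cite{Low26}. For unrestricted $\lambda$, Kenneth-Mordoch and Krauthgamer~\cite{KK26} obtain worst-case update time $\tO(n^{12/13})$ in simple graphs and $\tO(n^{3/2})$ in multigraphs.

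For hypergraphs, static minimum cut reduces to poly-logarithmically many maximum flows~\cite{CQ21,MN21}. Chekuri and Xu~\cite{CX} construct a sparse certificate of size $O(\lambda n)$, and they compute the hypercactus that represents all minimum cuts. Gupta and Karmakar~\cite{GK19} gave an incremental algorithm with $O(\lambda n)$ amortized update time, which recomputes the hypercactus after each increase of $\lambda$. He, Huang and Saranurak~\cite{HHS} made this recomputation almost linear, for a total update time of $\lambda\cdot p^{1+o(1)}$. We know of no exact fully dynamic algorithm for general hypergraphs that improves on recomputation.

The factor $\lambda$ also appears in the recent incremental algorithm for directed graphs~\cite{SXZ}. For exact incremental $s$--$t$ cuts in directed graphs, polynomial update time is necessary under the Online Matrix-Vector Multiplication conjecture~\cite{Dah16}.

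\paragraph*{Our Results and Technical Overview.}
Our main result (Theorem~\ref{thm:inc}) removes the factor $\lambda$ for all hypergraphs. The whole insertion sequence is processed in $\tO(n+p)$ time plus maximum flows in networks of total size $\tO(n+p)$. Up to logarithmic factors, this is the cost of running the static reduction once on the final hypergraph. The total time is $(n+p)^{1+o(1)}$ with the flow algorithm of~\cite{CKL}, and $\tO(n+p)$ in expectation with that of the recent preprint~\cite{Flow26}. Our second result (Theorem~\ref{thm:full}) is a fully dynamic algorithm with amortized cost $\tO(n)$ per update in the same sense. Note that a single update can have size $n$. Both algorithms are Monte-Carlo, and we do not optimize logarithmic factors.

As in~\cite{Hen97,GHT}, we divide the insertions into phases during which $\lambda$ is constant. Since $\lambda n\le p$, we can afford $\tO(n)$ time per phase. In~\cite{GHT} this is achieved by contracting the graph to $\tO(n)$ edges, which needs simplicity. Preserving all $(1+\varepsilon)$-minimum cuts does not help in a hypergraph: after adding many copies of the hyperedge $V$, every cut is one.

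We therefore measure cuts by their \emph{additive} slack over $\lambda$. For exact minimum cuts, Cunningham's decomposition~\cite{Cun83} shows that crossing occurs only along cycles, and in pieces where every bipartition is a minimum cut. Section~\ref{sec:cert} gives an algorithmic counterpart for cuts of slack at most $k$. If both sides of such a cut are well connected, it becomes an interval in an order that we compute, and intervals can be searched in $\tO(n)$ time. Otherwise, the cut survives in a contraction in which almost every hyperedge contains almost every vertex. Listing the vertices that these hyperedges \emph{miss} takes only $\tO(kn)$ space in total.

The difficulty is that contracting one near-minimum cut can destroy another. So after finding a near-minimum set we contract its connectivity classes for a random threshold, rather than the set itself. A fixed near-minimum cut is very unlikely to cross one of these classes. No vertex is ever duplicated, and hence the construction can be iterated with $k$ halved at each level. The level for slack $k$ costs $\tO(kn)$ and is rebuilt about once every $k$ phases.

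\section{Preliminary}\label{sec:prelim}

We assume $n\ge3$ and that a bound $m$ on the number of updates is known; otherwise we restart whenever this number doubles. Let $L=\Theta(\log(n+m))$ be a power of two, with a sufficiently large hidden constant. With high probability (w.h.p.) means with probability $1-(n+m)^{-c}$ for any desired constant $c$.

An algorithm has \emph{cost} $t$ if it takes $O(t)$ time apart from maximum flow computations in directed networks with $O(t)$ arcs in total and integer capacities at most $(n+m)^{O(1)}$. For a network with $a$ arcs and capacities at most $U$, a maximum flow can be found in $a^{1+o(1)}\log^{O(1)}U$ time w.h.p.~\cite{CKL}, and in $a\log^{O(1)}(aU)$ expected time~\cite[Corollary 5.1]{Flow26}.

\paragraph*{Cuts.}
Let $H=(V,E)$ be a hypergraph. A set $A$ \emph{splits} a set $X$ if $X$ meets both $A$ and $V\setminus A$. Let $\delta(A)$ consist of the hyperedges split by $A$, and let $f(A)=|\delta(A)|$. A \emph{cut} is a nonempty proper subset of $V$, identified with its complement when only the bipartition matters. It is \emph{trivial} if one side is a single vertex. Two sets \emph{cross} if each of them splits both the other and its complement. The function $f$ is symmetric and submodular, so $f(A)+f(B)$ is at least $f(A\cap B)+f(A\cup B)$ and at least $f(A\setminus B)+f(B\setminus A)$.

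We let $H[P]$ consist of the hyperedges contained in $P$, and $f_P(A)$ is the number of these that $A$ splits. The \emph{distance} of two sets is $d(A,B)=|\delta(A)\triangle\delta(B)|$. The \emph{cells} of a set family are the maximal sets that no member splits. A vertex of a contraction of $H$ is identified with the corresponding subset of $V$, so contraction does not change $f$, $f_P$ or $d$. A hyperedge with a single vertex is a \emph{loop}.

Given a lower bound $\lambda$ on the size of all cuts, the \emph{slack} of a cut $X$ is $\slk(X)=f(X)-\lambda$.

\begin{lemma}\label{lem:basic}
Let $X$ and $P$ be cuts.
\begin{enumerate}
\item[(a)] If $X\subseteq P$, exactly $f_P(X)+f(P)-f(X)\le f_P(X)+\slk(P)$ hyperedges of $\delta(P)$ miss $X$. Moreover, $d(X,P)\le 2f_P(X)+\slk(P)$.
\item[(b)] If $X\subseteq P$ and $A$ splits $X$, then $f_P(A\cup X)$ and $f_P(A\setminus X)$ are at most $f_P(A)+\slk(X)$, and $f_P(X)\le 2f_P(A)+2\slk(X)$. This also holds for $P=V$.
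\item[(c)] If $X$ and $P$ cross, $\slk(X)+\slk(P)\le s$, and $H[X]$ has a cut of size at most $y$, then $f_P(X)\le 2y+3s$ and $d(X,P)\le 8y+11s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\delta(X)$ consists of the $f_P(X)$ split hyperedges inside $P$ and the hyperedges of $\delta(P)$ that meet $X$. This gives (a).

The second group grows with $X$, so $f_P(X)-f_P(A\cap X)\le f(X)-f(A\cap X)\le\slk(X)$. Submodularity of $f_P$ now bounds $f_P(A\cup X)$, and complementing $A$ bounds $f_P(A\setminus X)$. A hyperedge split by $X$ is split by $A\cup X$ or by $A\setminus X$. This gives (b).

In (c), both $X\cap P$ and $X\setminus P$ have slack at most $s$. The given cut of $H[X]$ either equals this bipartition or splits one of its parts, so $f_X(P)\le 2y+2s$ by (b). The hyperedges counted by $f_P(X)$ lie in $\delta(X)$ and miss $X\setminus P$. Hence $f_P(X)\le f_X(P)+s$ by (a). Finally, $d(X,P)\le d(X\cap P,X)+d(X\cap P,P)\le 2f_X(P)+2f_P(X)+s$.
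\end{proof}

\begin{lemma}\label{lem:sparse}
If every two vertices of an $N$-vertex hypergraph are separated by a cut of size at most $\Delta$, then its non-loop hyperedges have total size at most $2\Delta N$.
\end{lemma}
\begin{proof}
Every symmetric submodular function has a Gomory--Hu tree~\cite{GR95}: a tree on the vertices in which each edge $uv$ induces a minimum $u$--$v$ cut. These $N-1$ cuts have size at most $\Delta$, and at least $|e|-1\ge|e|/2$ of them split a non-loop hyperedge $e$.
\end{proof}

\paragraph*{Marked hyperedges.}
Each hyperedge is either \emph{unmarked} and stored as the list of its vertices, or \emph{marked} and stored as the list of the vertices it misses. Equal records are stored once, with a multiplicity, and unmarked loops are dropped. We write $\|H\|$ for $|V|$ plus the length of this representation.

\paragraph*{Decompositions.}
A \emph{decomposition} of $H$ is a tree with leaf set $V$ and no node of degree two. Deleting an inner node $x$ partitions $V$ into \emph{branches}, and contracting every branch gives the \emph{torso} at $x$. Marks are inherited. The torsos have at most $3|V|$ vertices in total.

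To \emph{split off} a set $U$ of vertices of the torso at $x$, we move its branches to a new neighbor of $x$. In the new \emph{torso of $U$} the complement of $U$ is contracted, and at $x$ the set $U$ is contracted. Nodes of degree two are suppressed, and if $U$ is the whole torso we do nothing. A cut of the old torso that does not cross $U$ is a cut of one of the new torsos. Trivial cuts of torsos correspond to tree edges, so they survive all further splitting. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:torso}
All torsos of a decomposition of $H$ can be computed in $\tO(\|H\|)$ time.
\end{lemma}

\section{Sparse certificates for additive slack}\label{sec:cert}

\begin{definition}
A \emph{$D$-instance} is a hypergraph on at least three vertices, together with a lower bound $\lambda$ on its cuts, whose set $Z$ of marked hyperedges satisfies $|Z|\le\lambda+D$. A cut $S$ is \emph{$D$-thin} if $|\delta(S)\setminus Z|\le D$.
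\end{definition}

For a vertex order $v_1,\dots,v_N$, an \emph{arc} is a cut $\{v_i,\dots,v_j\}$ with $1\le i\le j<N$, or a cut $\{v_i,\dots,v_j,v_N\}$ with $2\le i\le j<N$. Every trivial cut is an arc. This section proves the following theorem, in which $D$ is a power of two between $1/8$ and $(n+m)^{O(1)}$.

\begin{theorem}[\textsc{Reduce}]\label{thm:reduce}
Let $H$ be a $D$-instance with $N\le n$ vertices, and let $k=D/L^{20}$. At cost $\tO(\|H\|+DN)$ we can compute two decompositions of $H$, a vertex order for each of their torsos, and new marks for some torsos of the second decomposition, called the \emph{children}, such that:
\begin{enumerate}
\item The children are $(D/4)$-instances with the same $\lambda$, and their representations have total size $\tO(DN)$.
\item Each fixed $D$-thin cut of slack at most $k$ is, with probability at least $1-1/L$, an arc of some torso or a $(D/4)$-thin cut of some child.
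\end{enumerate}
\end{theorem}

\subsection{Three subroutines}

The first two subroutines adapt the isolating cuts technique~\cite{LP20,AKT21} and the cut-threshold and approximate Gomory--Hu algorithms of Li and Panigrahi~\cite{LP21}. We prove them in the appendix.

Let $\omega$ be a probability distribution on the vertices, and call $X$ \emph{proper} if $0<\omega(X)<1$. Suppose that $f(X)\ge\tau$ for all proper $X$. For $\eta>0$, call a proper set $X$ \emph{cheap} if
\[ f(X)+10\eta\,\omega(X)\le\tau+6\eta. \]
Cheap sets satisfy $f(X)\le\tau+6\eta$ and $\omega(X)\le3/5$. Every proper set with $f(X)\le\tau+\eta$ and $\omega(X)\le1/2$ is cheap. Given a set $T$ of \emph{terminals} of positive weight, a terminal is \emph{exposed} if it lies in a cheap set.

\begin{lemma}[\textsc{Peel}]\label{lem:peel}
At cost $\tO(\|H\|)$ we can find disjoint cheap sets that cover an $\Omega(1/L)$ fraction of the exposed terminals in expectation. Each returned set $X$ contains a terminal $v$ such that $f(X)\le f(X')$ whenever $v\in X'\subseteq X$.
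\end{lemma}

\begin{lemma}[\textsc{Classes}]\label{lem:classes}
Suppose all cuts of $H$ have size at least $\tau_0$, and let $\tau\le\tau_0+\varepsilon L^{O(1)}$. At cost $\tO(\|H\|)$ we can partition the vertices into \emph{classes} such that w.h.p.\ no cut of size at most $\tau$ splits a class, and the classes are the cells of a family of cuts of size at most $\tau+\varepsilon$.
\end{lemma}

The third subroutine, \textsc{Compress}, takes a $D$-instance. It runs \textsc{Classes} on the unmarked hyperedges with $\tau_0=0$ and $\tau=\varepsilon=D$, and splits off all classes.

\begin{lemma}\label{lem:compress}
W.h.p.\ the contraction left by \textsc{Compress} contains every $D$-thin cut, and any two of its vertices are separated by a $2D$-thin cut. If it has $N'\ge2$ vertices, then its unmarked lists have total length at most $4DN'$ and its marked lists at most $5DN'$, counted with multiplicity.
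\end{lemma}
\begin{proof}
All but the last bound follow from Lemmas~\ref{lem:classes} and~\ref{lem:sparse}. For every cut $X$,
\begin{equation}\label{eq:miss}
|Z\setminus\delta(X)|=|Z|-f(X)+|\delta(X)\setminus Z|\le(|Z|-\lambda)+|\delta(X)\setminus Z|.
\end{equation}
Summing over the single vertices $X$ gives the last bound.
\end{proof}

\subsection{The recursion}

Set $Y=D/L^5$ and $\sigma=Y/100$. Fix a cut as in Theorem~\ref{thm:reduce}(2) and call it the \emph{target}. It is \emph{rigid} if, for both of its sides $S$, every cut of $H[S]$ has size at least $Y$. Otherwise it is \emph{loose}. The first decomposition serves rigid targets and the second serves loose targets.

Both are built by running Algorithm~\ref{alg:rec} on $H$. They differ in the rule that divides a set into \emph{pieces} and in the final step. Torsos for which we specify no order are ordered arbitrarily.

\begin{algorithm}[ht]
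\caption{\textsc{Decompose} (one call, on a torso)}\label{alg:rec}
\begin{enumerate}
\item Run \textsc{Compress}. Call the remaining contraction the \emph{center}, and let $N'$ be its number of vertices. Stop if $N'\le3$. Give each vertex weight $\omega=1/N'$; weights add up under later contractions. A hyperedge is \emph{small} if it now has at most $N'/2$ vertices.
\item Perform $L$ \emph{passes}, each consisting of $L^6$ \emph{trials}. In a trial, sample each small hyperedge independently with probability $1-e^{-1/D}$. The \emph{terminals} are the components with at least two vertices that the sample forms in the center. Then perform $L^2$ \emph{rounds} as follows.
\begin{enumerate}
\item In a copy of the center, contract all sampled hyperedges and run \textsc{Peel} with $\tau=\lambda$ and $\eta=k$. Call the returned sets \emph{found}. The terminals they cover cease to be terminals.
\item Divide each found set into pieces. Split every piece off the center and recurse on its torso.
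\end{enumerate}
\item Apply the final step to the center.
\end{enumerate}
\end{algorithm}

A found set has slack at most $6k$, weight at most $3/5$, and at least two vertices of the current center. So a recursive call has at most $3N'/5+1\le0.85N'$ vertices, and the recursion depth is at most $L$.

If the target crosses no piece, it stays in the center or moves to one recursive call. It thus takes part in at most $L^{10}$ rounds. We will show that in each round it crosses a piece with probability $O(k/\sigma)=O(L^{-15})$. Hence, with probability $1-O(L^{-5})$, it is never crossed. If it ever becomes trivial in a torso, it ends up as an arc and we are done. Otherwise there is a call in whose center it stays, as a non-trivial cut, until Step~3. We say that the target \emph{settles} in this call. In any call, $W$ denotes a side of the target with $\omega(W)\le1/2$.

\begin{lemma}\label{lem:pass}
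At the start of a pass, fix a set $E_0$ of at least $Y$ hyperedges that lie inside $W$ and are not loops of the center. W.h.p., if the target stays in the center during the pass, then a set found in this pass contains a member of $E_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compress}, at most $10D$ marked hyperedges are small. So $\delta(W)$ has at most $11D$ small hyperedges, while all members of $E_0$ are small. A trial therefore samples some $e\in E_0$ and nothing from $\delta(W)$ with probability $\Omega(Y/D)=\Omega(L^{-5})$. W.h.p.\ some trial does so.

If $e$ has become a loop by then, it lies in a set found earlier in the pass. Otherwise it lies in a terminal inside $W$. This terminal is exposed until it is covered, because $W$ is cheap. During the trial the input of \textsc{Peel} changes only by contraction, so no terminal becomes newly exposed. Each round reduces the expected number of exposed terminals by a factor $1-\Omega(1/L)$, and w.h.p.\ none is left at the end.
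\end{proof}

For a found set $P$ and $\emptyset\ne A\subsetneq P$, let
\[ g_P(A)=f(A)+f(P\setminus A). \]
Then $g_P-f(P)$ is the cut function of a hypergraph on $P$: take two copies of each hyperedge inside $P$, and the set $e\cap P$ for each $e\in\delta(P)$. So we can run \textsc{Classes} on $g_P$, with lower bound $2\lambda$, as well as on $f_P$.

\begin{lemma}\label{lem:nested}
Suppose a found set $P$ contains a side $S$ of the target. Run \textsc{Classes} on $g\in\{f_P,g_P\}$ with $\varepsilon=k$, where $\tau$ is a random multiple of $k$ in an interval of length at least $\sigma/4$. With probability $1-O(k/\sigma)$, the set $S$ lies inside one class or is a union of classes.
\end{lemma}
\begin{proof}
We may assume that $S$ has at least two vertices. Let $A$ minimize $g$ among the sets that split $S$. If $\tau+k<g(A)$, then $S$ lies inside one class. By Lemma~\ref{lem:basic}(b), both $g(A\cup S)$ and $g(A\setminus S)$ are at most $g(A)+2k$ whenever these sets are cuts of $P$. Any $u\in S$ and $u'\in P\setminus S$ are separated by one of the two. So if $\tau\ge g(A)+2k$, then $S$ is a union of classes. Only $O(1)$ values of $\tau$ remain.
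\end{proof}

From now on we assume that all events that hold w.h.p.\ do occur.

\subsection{Rigid cuts}

\paragraph*{Pieces.}
For a found set $P$, first run \textsc{Classes} on $f_P$ with $\tau=25\sigma$ and $\varepsilon=k$. If there is more than one class, $P$ itself is the only piece. Otherwise $P$ is \emph{tight}, and every cut of $H[P]$ in the current center has size more than $25\sigma$. The pieces of a tight set are the classes of $g_P$ for $\varepsilon=k$ and a random $\tau\in[2\lambda+\sigma/4,\,2\lambda+\sigma/2]$, as in Lemma~\ref{lem:nested}.

A rigid target cannot cross a non-tight $P$, since Lemma~\ref{lem:basic}(c) would give $f_W(P)\le50\sigma+23k<Y$. If it crosses a tight $P$, then $g_P(P\cap W)\le2\lambda+14k$, so it splits no piece. At most two sets found in a round contain a side of the target, and Lemma~\ref{lem:nested} applies to the tight ones. Thus the target crosses a piece with probability $O(k/\sigma)$ per round.

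For disjoint sets $U,U'$, let $\mu(U,U')=f_{U\cup U'}(U)$. This is the number of parallel edges between them once both are contracted.

\begin{lemma}\label{lem:chain}
The pieces of a tight set $P$ have an order $U_1,\dots,U_q$ with the following properties.
\begin{enumerate}
\item[(a)] Every union of consecutive pieces has slack at most $2\sigma$.
\item[(b)] $\mu(U_i,U_{i+1})\ge21\sigma$, and $\mu(U_i,U_j)\le\sigma$ for $j\ge i+2$.
\item[(c)] Let $S$ be a side of the target that splits no piece. If $S$ crosses $P$ or lies in $P$, then $S\cap P$ is a union of consecutive pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $A$ an \emph{$s$-end} if $g_P(A)\le2\lambda+s$. Let $b(A)$ count the $e\in\delta(P)$ with $e\cap P\subseteq A$. By Lemma~\ref{lem:basic}(a), an $s$-end satisfies
\[ f_P(A)-s\le b(A)\le f_P(A)+6k. \]
There are no three disjoint $2\sigma$-ends $B_1,B_2,B_3$. Indeed, let $B_3$ have the least value of $f_P$. Then $b(B_1)+b(B_2)\le b(P\setminus B_3)$ gives $f_P(B_1)\le4\sigma+6k$, contradicting tightness. Consequently no two $\sigma$-ends cross within $P$, as their four corners would be $2\sigma$-ends.

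Fix a minimal $\sigma$-end $B$. Every $\sigma$-end or its complement in $P$ contains $B$; call the $\sigma$-ends that contain $B$ \emph{prefixes}. Two incomparable prefixes would cover $P$, and their complements together with $B$ would be three disjoint $\sigma$-ends. So the prefixes form a chain. The pieces are the cells of a subchain, which orders them so that $A_i=U_1\cup\dots\cup U_i$ is a prefix for each $i<q$.

Part (a) follows by submodularity from $A_j$ and $P\setminus A_i$, for $i<j$: both have slack at most $\sigma$, and their union is $P$. For $j\ge i+2$, a hyperedge counted by $\mu(U_i,U_j)$ is split by both $A_{j-1}$ and $P\setminus A_i$, but by neither their union nor their intersection. Hence $2\mu(U_i,U_j)\le2\sigma$.

For the lower bound in (b), it suffices by (a) and Lemma~\ref{lem:basic}(a) to find $23\sigma$ hyperedges of $\delta(U_i\cup U_{i+1})$ that miss $U_{i+1}$. For $i=1$, take those counted by $b(U_1)\ge24\sigma$. For $i>1$, at least $b(A_{i-1})\ge24\sigma$ hyperedges of $\delta(A_i)$ miss $U_i$. So $f_{A_i}(U_i)\ge23\sigma$ by Lemma~\ref{lem:basic}(a), and we take the hyperedges counted by $f_{A_i}(U_i)$.

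In (c), if $S$ crosses $P$, then $S\cap P$ is a $\sigma$-end. If $S\subseteq P$ has at least two pieces, some $A_i$ splits it. As $g_P(A_i)\le2\lambda+\sigma/2+k$, Lemma~\ref{lem:basic}(b) shows that $A_i\cup S$ is a prefix or $P$, and that $A_i\setminus S$ is a prefix or empty. Their difference is $S$.
\end{proof}

\paragraph*{Final step.}
Whenever a tight set is divided, we create a \emph{link} between consecutive pieces. By Lemma~\ref{lem:chain}(b), these pairs are recognized by counting parallel edges. Links are carried along under contraction, and they form a simple graph on the vertices of the center. We show next that its components are paths and cycles. In Step~3 we split off each component and order its torso along the path or cycle. The contracted outside, if any, comes last.

\begin{lemma}\label{lem:rigid}
The link graph has maximum degree two. A rigid target that settles is an arc.
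\end{lemma}
\begin{proof}
Let $u,v$ be linked vertices of the center. Each of them is a piece, so each has slack at most $2\sigma$. They contain consecutive pieces $U\subseteq u$ and $U'\subseteq v$ of some tight set. Thus $\mu(u,v)\ge21\sigma$. Applying submodularity to $u$, $U\cup U'$ and $v$ gives $f(u\cup v)\le\lambda+6\sigma$. Suppose $u$ has three neighbors $v_1,v_2,v_3$, with $\mu(u,v_1)$ least. Lemma~\ref{lem:basic}(a), applied to $v_1\subseteq u\cup v_1$, gives
\[ \mu(u,v_2)+\mu(u,v_3)\le\mu(u,v_1)+6\sigma, \]
a contradiction.

For the second claim it suffices that one side of the target induces a connected subgraph of the link graph. If a side ever lies in a tight found set, this follows from Lemma~\ref{lem:chain}(c). Assume this never happens.

At the start of a pass, let $A\ne W$ be a component of the link graph induced on $W$. Rigidity gives $f_W(A)\ge Y$. By Lemma~\ref{lem:pass}, some found set $P$ contains a hyperedge $e\subseteq W$ split by $A$. If $P$ is not tight, it becomes one vertex. If $P$ is tight, it lies in $W$ or crosses $W$, and in both cases its pieces in $W$ are consecutive. So $A$ is joined to another component. The number of components halves in each pass until only one is left.
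\end{proof}

\subsection{Loose cuts}

\paragraph*{Pieces.}
Now the pieces of a found set $P$ are the classes of $f_P$ for $\varepsilon=k$ and a random $\tau\in[3Y,4Y]$. Distinct pieces are separated by a cut of $H[P]$ of size at most $5Y$. If a loose target crosses $P$, then $f_P(W)\le2Y+21k\le3Y$ by Lemma~\ref{lem:basic}(c), so it splits no piece. With Lemma~\ref{lem:nested}, it again crosses a piece with probability $O(k/\sigma)$ per round.

Consider the call in which a loose target settles. Our aim is to show that, in the last pass, every found set that meets $W$ has almost the same boundary as $W$.

\begin{lemma}\label{lem:outside}
If a found set $P$ meets $W$ and is not contained in $W$, then $f_W(P)\le d(P,W)\le21Y$.
\end{lemma}
\begin{proof}
The first inequality is immediate. If $P$ crosses $W$, apply Lemma~\ref{lem:basic}(c). Otherwise $P$ contains a side $S$ of the target. Since the target settles, $S$ is a union of at least two pieces. Lemma~\ref{lem:basic}(b) gives $f_P(S)\le10Y+2k$, and Lemma~\ref{lem:basic}(a) finishes the proof.
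\end{proof}

\begin{lemma}\label{lem:absorb}
Let $P\subseteq W$ have slack at most $6k$. Call $e\in\delta(P)$ \emph{absorbable} if $e\subseteq Q_e\subseteq W$ for some set $Q_e$ with $d(Q_e,P)\le41Y$. At most $LY$ hyperedges are absorbable.
\end{lemma}
\begin{proof}
Suppose there are more. Let $\Delta=41Y$, and let $G$ be $H$ without the hyperedges of $\delta(P)$. Each $Q_e$ is a cut of size at most $\Delta$ in $G$. Contract the cells of the family of all $Q_e$. Starting from $R_0=V$, we construct sets $R_{i+1}=R_i\setminus Q_e$, each with at most half as many cells as its predecessor. After at most $\log_2N+1$ steps no cell is left. This is impossible, because every $R_i$ contains $V\setminus W$.

Suppose $R_i$ has $r\ge1$ cells. In $G$, the non-loop hyperedges inside $R_i$ have total size at most $2\Delta r$ by Lemma~\ref{lem:sparse}, and $R_i$ splits at most $i\Delta$ hyperedges. So a cell of $R_i$ has average degree at most $(i+2)\Delta$ in $G$. By~\eqref{eq:miss}, with $\delta(P)$ in place of $Z$, a cell of $R_i$ misses on average at most $(i+3)\Delta\le LY/2$ hyperedges of $\delta(P)$. Hence some absorbable $e$ meets at least half of the cells of $R_i$, and $Q_e$ contains all these cells.
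\end{proof}

Call $X\subseteq W$ \emph{deep} if it is a union of at least two vertices of the current center, $\slk(X)\le6k$, and $f_W(X)>5LY$.

\begin{lemma}\label{lem:deep}
There is no deep set at the start of the last pass.
\end{lemma}
\begin{proof}
We show that a vertex $u$ that lies in a deep set $X$ at the start of a pass is merged with another vertex in this pass or the next. A deep set was also deep at all earlier times. So the number of vertices in deep sets halves every two passes, and the lemma follows.

Suppose $u$ is not merged. Then it is a piece by itself in every found set that contains it. For every $X'$ with $u\subsetneq X'\subseteq W$ and $\slk(X')\le6k$, and every set $Q$ found in these two passes that meets $X'$, we claim
\begin{equation}\label{eq:far}
f_W(X')\le2f_W(Q)+11Y.
\end{equation}
Indeed, either $Q$ splits $X'$, or $X'\subseteq Q$ and some $A\subseteq Q$ with $f_Q(A)\le5Y$ splits $X'$. In the latter case $f_W(A)\le f_W(Q)+5Y$. In both cases Lemma~\ref{lem:basic}(b) gives~\eqref{eq:far}.

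As in the proof of Lemma~\ref{lem:basic}(b), $f_W(u)\ge f_W(X)-6k\ge Y$. By Lemma~\ref{lem:pass}, the first pass finds a set $P$ that contains $u$. By~\eqref{eq:far}, $f_W(P)>2LY$, and so $P\subseteq W$ by Lemma~\ref{lem:outside}. By Lemma~\ref{lem:absorb}, at least $Y$ hyperedges of $\delta(P)$ lie inside $W$ and are not absorbable. One of them, $e$, lies in a set $Q$ found by the end of the second pass: either one has become a loop before that pass, or Lemma~\ref{lem:pass} applies.

Now~\eqref{eq:far} with $X'=P$ gives $f_W(Q)>21Y$, so $Q\subseteq W$ as well. Thus $Q$ crosses $P$ or contains it. Since $u$ is a piece of $P$, the hypergraph $H[P]$ has a cut of size at most $5Y$. If $Q$ crosses $P$, Lemma~\ref{lem:basic}(c) therefore gives $d(P,Q)\le41Y$. If $Q$ contains $P$, then a cut of $H[Q]$ of size at most $5Y$ splits $P$, and parts (b) and (a) of that lemma give $d(P,Q)\le21Y$. Either way $e$ is absorbable, a contradiction.
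\end{proof}

\paragraph*{Final step.}
Each vertex $x$ of the center receives a \emph{label}. If some set found in the last pass meets $x$, the label is one such set. Otherwise it is $x$ itself.

\begin{lemma}\label{lem:labels}
The label of every vertex in $W$ is at distance at most $11LY$ from $W$.
\end{lemma}
\begin{proof}
Labels not contained in $W$ are covered by Lemma~\ref{lem:outside}. A found label $P\subseteq W$ has $f_W(P)\le5LY$ by Lemma~\ref{lem:deep}. If no set found in the last pass meets $x$, then $x$ was a vertex at the start of that pass, and $f_W(x)<Y$ by Lemma~\ref{lem:pass}. In both cases apply Lemma~\ref{lem:basic}(a).
\end{proof}

We group the vertices by their labels, using bit sampling~\cite{IM98} and random ball carving~\cite{Bar96}. Let $\Delta=22LY$. Build an auxiliary graph by repeating the following $L$ times. Sample each hyperedge with probability $1-e^{-1/\Delta}$, and join by a star each maximal group of vertices whose labels split the same sampled hyperedges. Two labels at distance $d$ agree on a sample with probability $e^{-d/\Delta}$. So w.h.p.\ any two vertices of $W$ are within two hops, and adjacent vertices have labels at distance at most $L\Delta$.

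While the auxiliary graph is nonempty, pick a vertex and remove the ball around it, with a radius drawn geometrically with parameter $1/(8L)$. The removed balls are the \emph{regions}. Consider the first ball that comes within two hops of a fixed vertex of $W$. Four more hops would cover $W$, so by memorylessness this ball contains $W$ with probability at least $1-1/(2L)$. All radii are $O(L^2)$ w.h.p., so labels in one region are at distance $O(L^3\Delta)=O(D/L)$.

For each region $R$, pick one of its labels $P$ and put $Z'=\delta(P)$. If $|Z'|\le\lambda+D/4$ and $|Z'\triangle Z|\le4D$, split off $R$. If the torso of $R$ has at least three vertices, it becomes a child with marked set $Z'$.

\begin{lemma}\label{lem:loose}
If $W$ lies in one region, then the target is a $(D/4)$-thin cut of a child.
\end{lemma}
\begin{proof}
For this region, $|\delta(W)\triangle Z'|=O(D/L)\le D/8$. So $W$ is $(D/4)$-thin with respect to $Z'$, and $|Z'|\le\lambda+k+D/8$. By~\eqref{eq:miss} we have $|\delta(W)\triangle Z|\le3D$, and hence $|Z'\triangle Z|\le4D$.
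\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
By Lemmas~\ref{lem:rigid} and~\ref{lem:loose}, the target is lost with probability at most $1/(2L)+O(L^{-5})\le1/L$.

The calls at one recursion depth work on distinct torsos of one decomposition. They have $O(N)$ vertices in total, and total size $\tO(\|H\|)$ by Lemma~\ref{lem:torso}. This pays for Step~1. Afterwards the center has size $O(DN')$, even with multiplicities, apart from marked copies of the whole vertex set. The latter cross every cut and are only counted.

A call has $L^9$ rounds. The sets found in a round are disjoint, and the inputs to \textsc{Classes} are read off their torsos. So a round costs $\tO(DN')$. Within the same bound we list $\delta(P)\triangle Z$ for all these sets and for all vertices, and labels are compared through these lists. For a region $R$, at most $4D$ hyperedges change their mark, at cost $\tO(|R|)$ each. Thus Steps~2 and~3 cost $\tO(DN')$ and produce children of total size $\tO(DN')$. Summing over all calls proves the theorem.
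\end{proof}

\section{Incremental Exact Minimum Cut}\label{sec:inc}

We now iterate Theorem~\ref{thm:reduce} to obtain the incremental algorithm. In this section $\lambda$ is the current minimum cut size, and a \emph{phase} is a maximal period during which it is constant. An insertion raises $\lambda$ by at most one.

\paragraph*{Maintaining arcs.}
A \emph{row} of an ordered torso consists of all arcs of one of the two forms with the same first index $i$. A row is a chain of sets. We search the rows by range counting and the Monge property, as is done for $2$-respecting cuts of graphs in~\cite{MN20,KK26}.

\begin{lemma}\label{lem:arcs}
An ordered hypergraph $H$ with $N$ vertices can be preprocessed in $\tO(\|H\|)$ time to support the following: adding or removing any number of copies of a hyperedge $e$ in $\tO(|e|)$ time, evaluating an arc in $\tO(1)$ time, and computing the minima of all rows in $\tO(N)$ time.
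\end{lemma}
\begin{proof}
Let $I=\{v_i,\dots,v_j\}$. A hyperedge is not split by $I$ if and only if its first and last vertices lie in $I$, or $I$ lies in a maximal interval that it misses. For marked and unmarked hyperedges alike, the number of such intervals exceeds the list length by at most one. So $f(I)$ follows from two weighted dominance counts in dynamic two-dimensional range trees. For $I\cup\{v_N\}$, apply the first test to $e\setminus\{v_N\}$, and the second only to hyperedges that miss $v_N$.

For either form of arc, submodularity shows that the values for $i\le N/2<j$ form a Monge matrix after reversing the columns. Its row minima need $O(N)$ evaluations~\cite{SMAWK}. We then recurse on the two halves of the index range.
\end{proof}

\paragraph*{Maintaining the levels.}
Let $D_0$ be the least power of two that is at least $2\lambda+1$. Put $D_j=D_0/2^j$ and $k_j=D_j/L^{20}$, and define $\ell$ by $D_\ell=1/8$. The only instance of level $0$ is the input hypergraph, without marks. The procedure \textsc{Rebuild}$(i)$ works as follows.
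\begin{enumerate}
\item If $i=0$, recompute $D_0$ and $\ell$.
\item For $j=i,\dots,\ell-1$, apply \textsc{Reduce} with parameter $D_j$ and the current $\lambda$ to every instance of level $j$. The output replaces the previous output of this level, and the children are the instances of level $j+1$.
\item Apply \textsc{Compress} with parameter $D_\ell$ to every instance of level $\ell$. Order the resulting torsos arbitrarily, and call the contractions that remain \emph{flat}.
\end{enumerate}
Each ordered torso gets the data structure of Lemma~\ref{lem:arcs}. Inserted hyperedges wait in a buffer. A \emph{flush} adds their images, unmarked, to all instances and torsos. Since $\lambda$ never decreases, an instance of level $j$ remains a $D_j$-instance.

A flat torso has no unmarked hyperedge when it is created, by Lemma~\ref{lem:compress} and because $2D_\ell<1$. It has at most $\lambda$ marked ones. So all its cuts have size exactly $\lambda$ at that time.

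We keep $L$ independent copies of this structure. A \emph{candidate} is a row or a flat torso of any copy. It is \emph{live} if it contains a cut whose current size is $\lambda$. A flat torso is live as long as the hyperedges inserted in the current phase leave it disconnected. Rather than updating all candidates after each insertion, Algorithm~\ref{alg:inc} watches a single random one.

\begin{algorithm}[ht]
\caption{\textsc{Incremental Exact Hypergraph Minimum Cut}}\label{alg:inc}
\begin{enumerate}
\item Set $\lambda=0$ and call \textsc{Rebuild}$(0)$.
\item Flush the buffer and determine the live candidates. If there is none, go to 4.
\item Choose a live candidate uniformly at random. While it is live, receive the next operation: answer a query with $\lambda$, and put an inserted hyperedge in the buffer. When the candidate dies, go to 2.
\item Increase $\lambda$ by one. Let $i$ be least such that $\lambda$ has grown by more than $k_i$ since \textsc{Reduce} was last applied at level $i$; it exists because $k_{\ell-1}<1$. Call \textsc{Rebuild}$(i)$ and go to 2.
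\end{enumerate}
\end{algorithm}

\paragraph*{Correctness.}
\begin{lemma}\label{lem:correct}
For every fixed insertion sequence, w.h.p.\ Algorithm~\ref{alg:inc} answers all queries correctly.
\end{lemma}
\begin{proof}
Every cut of a torso is a cut of the input, so a live candidate proves that the minimum cut has size at most $\lambda$. It remains to show that a live candidate exists whenever the minimum cut has size $\lambda$. Until the first error, the rebuilds occur at times determined by the input, so we may regard these times as fixed.

Fix a point in time and a minimum cut $S$, of size $\lambda$. When \textsc{Reduce} was last applied at level $j$, the minimum cut had size at least $\lambda-k_j$. Hence $S$ had slack at most $k_j$ at that time, and at most $k_j$ hyperedges have been inserted across $S$ since then.

At the last application at level $0$, the cut $S$ was $D_0$-thin by the choice of $D_0$. Suppose it was a $D_j$-thin cut of an instance at the last application at level $j$. With probability at least $1-1/L$, it became an arc or a $(D_j/4)$-thin cut of a child. In the first case its row is now live. In the second case it remains $D_{j+1}$-thin, because $D_j/4+k_j\le D_{j+1}$. If it reaches level $\ell$, it is an arc or a cut of a flat torso by Lemma~\ref{lem:compress}, and again a candidate is live.

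Since $\ell\le L/3$, each copy has a live candidate with probability at least $1/2$. So w.h.p.\ some copy has one, and a union bound over all points in time completes the proof.
\end{proof}

The guarantee extends to an adversary that sees the answers. Apply the lemma to the sequence that the adversary produces when all answers are correct.

\paragraph*{Running Time Analysis.}
\begin{theorem}\label{thm:inc}
The exact minimum cut size of an $n$-vertex hypergraph can be maintained under hyperedge insertions of total size $p$, with constant query time. W.h.p.\ all answers are correct and the total cost is $\tO(n+p)$. The total time is thus $(n+p)^{1+o(1)}$ using~\cite{CKL}, and $\tO(n+p)$ in expectation using~\cite{Flow26}.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the final minimum cut size. Every vertex has degree at least $\Lambda$, so $\Lambda n\le p$.

\emph{Part 1: Steps 2 and 3.} Within a phase, the $\tO(n)$ candidates and their times of death do not depend on the choices in Step~3. With probability at least $1/2$, the chosen candidate lives at least as long as half of the live ones. So w.h.p.\ Steps~2 and~3 are executed $O(L)$ times per phase.

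By induction, the instances of one level are distinct torsos of a single decomposition of the input. Substituting for each of them the first, or the second, decomposition returned by \textsc{Reduce} again gives a decomposition of the input. The same holds for \textsc{Compress}. All stored torsos therefore belong to $O(L^2)$ decompositions of the input, and they have $\tO(n)$ vertices in total. By Lemma~\ref{lem:torso}, applied to the buffered hyperedges, flushing a buffer of size $b$ takes $\tO(n+b)$ time. The live candidates are found within the same bound, by Lemma~\ref{lem:arcs} and a union-find structure for each flat torso.

To watch a candidate, we first compute the map from $V$ to its torso in $O(n)$ time. For a flat torso we then use union-find. For a row we keep its arcs of size $\lambda$ in a search tree. As the row is a chain, a new hyperedge $e$ is split by a contiguous range of them. We locate this range in $\tO(|e|)$ time and delete it. In total, Steps~2 and~3 take $\tO((\Lambda+1)n+p)$ time.

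\emph{Part 2: Rebuilds.} Between two calls of \textsc{Rebuild}$(0)$, the value $\lambda+1$ grows by a factor of at least $1+L^{-20}$. So there are $\tO(1)$ such calls.

Since $k_{j-1}=2k_j$, an instance of level $j\ge1$ is reduced at most twice before it is replaced. Hence each call of \textsc{Rebuild}$(0)$ accounts for at most $2^j$ applications at level $j$. When created, the instances of level $j\ge1$ have $O(n)$ vertices and total size $\tO(D_jn)$. An application thus costs $\tO(D_jn)$, plus a term near-linear in what the flushes have added. The first terms sum to $\tO(D_0n)=\tO((\Lambda+1)n)$. The second terms are bounded by Part~1, and level $0$ costs $\tO(n+p)$ per call.
\end{proof}

\section{Fully Dynamic Exact Minimum Cut with $\tO(n)$ update time}\label{sec:full}

With deletions, a cut of large slack can become minimum while $\lambda$ stays fixed. We therefore schedule the rebuilds by counting updates.

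Let $D_0$ be the least power of two that is at least $|E|+4L^{20}$, recomputed whenever level $0$ is reduced. Define $D_j$ and $k_j$ as before, but let $\ell$ be the level with $k_\ell=1$, and omit \textsc{Compress} at this level. We again keep $L$ copies. An update is processed as follows.
\begin{enumerate}
\item Add or remove one copy of the image of the hyperedge in every instance and every ordered torso in which it is not a loop. New copies are unmarked.
\item Compute the smallest arc by Lemma~\ref{lem:arcs}. For $\tau\in\{\lambda-1,\lambda\}$, test whether an instance of level $\ell$ has a cut of size at most $\tau$, by running \textsc{Classes} with $\tau_0=\lambda-1$ and $\varepsilon=1/2$. Replace $\lambda$ by the minimum of $\lambda+1$ and the values found.
\item For $j=0,\dots,\ell-1$, apply \textsc{Reduce} to level $j$ if it has just been replaced or if $k_j/2$ updates have passed since its last application.
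\end{enumerate}

\begin{theorem}\label{thm:full}
The exact minimum cut size of an initially empty $n$-vertex hypergraph can be maintained w.h.p.\ under hyperedge insertions and deletions, at amortized cost $\tO(n)$ per update and with constant query time.
\end{theorem}
\begin{proof}
An update changes $\lambda$ and the size of each cut by at most one, and it never enlarges a marked set. An instance of level $j\ge1$ is created as a $(D_j/2)$-instance and lives for at most $k_j$ updates. So it remains a $D_j$-instance, and its $(D_j/2)$-thin cuts remain $D_j$-thin. When level $0$ is reduced, all its cuts are $D_0$-thin.

A current minimum cut had slack at most $k_j$ at the last application at level $j$, which was at most $k_j/2$ updates ago. As in Lemma~\ref{lem:correct}, w.h.p.\ it is an arc or a cut of a level-$\ell$ instance in some copy. Hence Step~2 finds its size.

The instances of level $j$ have total size $\tO(D_jn)$ at all times. Since $D_\ell=L^{20}$, Steps~1 and~2 cost $\tO(n)$. Level $j$ costs $\tO(D_jn)$ once every $k_j/2$ updates, which is $\tO(n)$ per update. An unfinished last period is paid for by the earlier updates, because $D_0=O(|E|+L^{20})$.
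\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKT21} A.~Abboud, R.~Krauthgamer, and O.~Trabelsi. Subcubic algorithms for Gomory--Hu tree in unweighted graphs. In \emph{STOC}, 2021.

\bibitem{SMAWK} A.~Aggarwal, M.~Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2:195--208, 1987.

\bibitem{Bar96} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem{CQ21} C.~Chekuri and K.~Quanrud. Isolating cuts, (bi-)submodularity, and faster algorithms for connectivity. In \emph{ICALP}, 2021.

\bibitem{CX} C.~Chekuri and C.~Xu. Computing minimum cuts in hypergraphs. In \emph{SODA}, 2017.

\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

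\bibitem{Cun83} W.~H. Cunningham. Decomposition of submodular functions. \emph{Combinatorica}, 3:53--68, 1983.

\bibitem{Dah16} S.~Dahlgaard. On the hardness of partially dynamic graph problems and connections to diameter. In \emph{ICALP}, 2016.

\bibitem{EHL} A.~El-Hayek, M.~Henzinger, and J.~Li. Deterministic and exact fully-dynamic minimum cut of superpolylogarithmic size in subpolynomial time. In \emph{SODA}, 2026.

\bibitem{GR95} M.~X. Goemans and V.~S. Ramakrishnan. Minimizing submodular functions over families of sets. \emph{Combinatorica}, 15:499--513, 1995.

\bibitem{GHNSTW} G.~Goranci, M.~Henzinger, D.~Nanongkai, T.~Saranurak, M.~Thorup, and C.~Wulff-Nilsen. Fully dynamic exact edge connectivity in sublinear time. In \emph{SODA}, 2023.

\bibitem{GHT} G.~Goranci, M.~Henzinger, and M.~Thorup. Incremental exact min-cut in poly-logarithmic amortized update time. In \emph{ESA}, 2016.

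\bibitem{GK19} R.~R. Gupta and S.~Karmakar. Incremental algorithm for minimum cut and edge connectivity in hypergraph. In \emph{IWOCA}, 2019.

\bibitem{HHS} Z.~He, S.-E. Huang, and T.~Saranurak. Cactus representations in polylogarithmic max-flow via maximal isolating mincuts. In \emph{SODA}, 2024. arXiv:2311.10706.

\bibitem{Hen97} M.~Henzinger. A static 2-approximation algorithm for vertex connectivity and incremental approximation algorithms for edge and vertex connectivity. \emph{J. Algorithms}, 24:194--220, 1997.

\bibitem{IM98} P.~Indyk and R.~Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem{JST} W.~Jin, X.~Sun, and M.~Thorup. Fully dynamic min-cut of superconstant size in subpolynomial time. In \emph{SODA}, 2024.

\bibitem{KT} K.~Kawarabayashi and M.~Thorup. Deterministic global minimum cut of a simple graph in near-linear time. In \emph{STOC}, 2015.

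\bibitem{KK26} Y.~Kenneth-Mordoch and R.~Krauthgamer. Fully dynamic edge connectivity in $\tO(n^{12/13})$ time. arXiv:2607.10689, 2026.

\bibitem{Law73} E.~L. Lawler. Cutsets and partitions of hypergraphs. \emph{Networks}, 3:275--285, 1973.

\bibitem{LP20} J.~Li and D.~Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. In \emph{FOCS}, 2020.

\bibitem{LP21} J.~Li and D.~Panigrahi. Approximate Gomory--Hu tree is faster than $n-1$ max-flows. In \emph{STOC}, 2021.

\bibitem{MN20} S.~Mukhopadhyay and D.~Nanongkai. Weighted min-cut: sequential, cut-query, and streaming algorithms. In \emph{STOC}, 2020.

\bibitem{MN21} S.~Mukhopadhyay and D.~Nanongkai. A note on isolating cut lemma for submodular function minimization. arXiv preprint, 2021.

\bibitem{SXZ} T.~Saranurak, K.~Xie, and Z.~Zhou. Incremental directed minimum cut by dynamizing Gabow's algorithm. arXiv:2608.16382, 2026.

\bibitem{Tho07} M.~Thorup. Fully-dynamic min-cut. \emph{Combinatorica}, 27:91--127, 2007.

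\bibitem{Low26} \emph{Fully dynamic exact minimum cut in graphs with low edge connectivity}. arXiv:2612.37916, 2026.

\bibitem{Flow26} \emph{Maximum flow and minimum-cost flow in near-linear time}. arXiv:2612.21496, 2026.

\end{thebibliography}

\appendix
\section{Missing proofs in Sections~\ref{sec:prelim} and~\ref{sec:cert}}

\begin{proof}[Proof of Lemma~\ref{lem:torso}]
Root the tree and decompose it into heavy paths. The image of an unmarked hyperedge $e$ is a loop except at the nodes of the subtree spanned by $e$. This subtree has $O(|e|\log n)$ light edges. We list the image explicitly at the top node of the subtree and at the upper ends of its light edges, for a total length of $O(|e|\log n)$. At every other inner node of the subtree, the image consists of the parent branch and the heavy branch. These nodes form $O(|e|\log n)$ segments of heavy paths, so prefix sums give the multiplicity of this image at all nodes.

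For a marked hyperedge $V\setminus A$, we must list the branches contained in $A$. They form a laminar family of distinct sets, so there are at most $2|A|$ of them. We find them by starting at the leaves in $A$ and moving past a node whenever all but one of its branches have been found. In all remaining torsos the image is the whole vertex set, and these multiplicities follow by subtraction. Equal records are merged by sorting.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Let $h=f+10\eta\omega$. This function is submodular and satisfies $h(A\setminus B)+h(B\setminus A)\le h(A)+h(B)$.

We first note that one maximum flow finds the minimal minimizer of $h$ among the sets that contain some prescribed vertices and avoid others. Following Lawler~\cite{Law73}, represent a hyperedge $e$ by an arc $e^-\to e^+$ whose capacity is its multiplicity, with infinite arcs $v\to e^-$ and $e^+\to v$ for $v\in e$. A marked hyperedge with a list of length $a$ is a union of at most $a+1$ intervals of a fixed vertex order. Its infinite arcs can thus be replaced by $O((a+1)\log n)$ arcs to and from two shared binary trees over the vertices. The term $10\eta\omega$ is represented by arcs to the sink. The network has size $\tO(\|H\|)$, and in all our uses the capacities scale to polynomially bounded integers.

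Choose $i\in\{1,\dots,L\}$ uniformly and sample each terminal with probability $2^{-i}$. Add a vertex $r$ drawn from $\omega$, and call the resulting set $R$. For each $v\in R\setminus\{r\}$, let $X_v$ be the minimal minimizer of $h$ subject to $X_v\cap R=\{v\}$. We return those $X_v$ that are cheap. If $v\in X'\subseteq X_v$, then $h(X')\ge h(X_v)$, and hence $f(X')\ge f(X_v)$.

To compute these sets, take $\lceil\log_2|R|\rceil$ bipartitions of $R$ that separate all pairs. For each side $R'$ of each bipartition, find the minimal minimizer $M$ of $h$ subject to $M\cap R=R'$. The two sets for one bipartition are disjoint, by minimality and the inequality for differences. Submodularity gives $X_v\subseteq M$ for $v\in R'$. Intersecting the sets $M$ that contain $v$ thus gives disjoint supersets of the $X_v$. One more flow in the torso of each superset finds $X_v$. The total cost is $\tO(\|H\|)$.

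For an exposed terminal $v$, let $C_v$ be an inclusion-minimal minimizer of $h$ among the proper sets containing $v$. It is cheap, so $\omega(C_v)\le3/5$. With probability $\Omega(1/(L|C_v\cap T|))$ we have $r\notin C_v$ and $C_v\cap R=\{v\}$. In this case $X_v=C_v$, and this set covers $|C_v\cap T|$ exposed terminals. The sets $X_v$ are disjoint, so summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Let $\eta=\varepsilon/(6L)$. A recursive call of depth $j$ receives a torso and a set $T$ of original vertices in it. The first call has depth $0$ and $T=V$.

The call runs a \emph{stage} for each $\tau'=\tau_0,\tau_0+\eta,\dots$, as long as $\tau'\le\tau+6\eta j$ and $|T|\ge2$. At the start of a stage, every cut that splits $T$ has size at least $\tau'$, and we let $\omega$ be uniform on $T$. We then run \textsc{Peel} $L^2$ times with parameters $\tau'$ and $\eta$ and terminal set $T$. Each returned set $X$ is split off and keeps its weight. The terminals $T\cap X$ are removed from $T$ and passed to a call of depth $j+1$ on the torso of $X$.

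W.h.p.\ no terminal is exposed at the end of the stage. Then every cut that splits the remaining $T$ has size more than $\tau'+\eta$, as the next stage requires. After the last stage, $T$ is output as a class if it is nonempty.

A recursive call gets at most $3/5$ of the terminals, so the depth is less than $L$. Thus all returned sets have size at most $\tau+\varepsilon$, and the classes are exactly their cells. The calls of one depth work on distinct torsos of a decomposition and have $L^{O(1)}$ stages each. By Lemma~\ref{lem:torso}, the cost is $\tO(\|H\|)$.

Finally, let $u,u'$ be separated in $H$ by a cut of size at most $\tau$. We claim that, as long as both are terminals of a call of depth $j$, its current torso has a cut $A$ of size at most $\tau+6\eta j$ that separates them. They then cannot both remain after the last stage, so they are in different classes.

Suppose a returned set $X$ contains neither of them. Let $v$ be its terminal from Lemma~\ref{lem:peel}, and complement $A$ if necessary so that $v\notin A$. Then
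\[ f(A\setminus X)\le f(A)+f(X)-f(X\setminus A)\le f(A), \]
so the claim survives the contraction of $X$. Suppose instead that $X$ contains both. Choose $r\notin X$ of positive weight, and complement $A$ if necessary so that $r\notin A$. Then $A\cup X$ is proper, and
\[ f(A\cap X)\le f(A)+f(X)-f(A\cup X)\le f(A)+6\eta. \]
So the claim holds in the recursive call.
\end{proof}

\end{document}
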